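\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Limit points of the eigenvalues of regular graphs via lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon and Wei showed that for every $d\ge3$ the second eigenvalues of large
$d$-regular graphs accumulate exactly on the interval $[2\sqrt{d-1},d]$.
We derive this from the signing theorem of Marcus, Spielman and Srivastava
and one comparison between signed and unsigned walks, using neither random
regular graphs nor girth. The same lemma gives the corresponding result for
the smallest eigenvalue. By a separate argument we also obtain a short proof
of the extension to the top $k$ eigenvalues, conjectured by Alon and Wei and
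first proved by Dong and McKenzie.
\end{abstract}

\section{Introduction}

Write $\lambda_1\ge\lambda_2\ge\cdots$ for the eigenvalues of a real
symmetric matrix, or of the adjacency matrix of a finite simple graph.
Throughout, $d\ge3$ is fixed and $\rho=2\sqrt{d-1}$. A sequence of graphs is
{\em growing} if their numbers of vertices tend to infinity. By the
Alon--Boppana bound (\cite{Al}, \cite{Ni}), every growing sequence of
$d$-regular graphs satisfies $\liminf\lambda_2(G_i)\ge\rho$. Answering a
question of Sarnak, Alon and Wei showed that this and the trivial bound
$\lambda_2\le d$ are the only restrictions.

\begin{theo}[\cite{AW}]\label{t11}
For every $d\ge3$, the limit points of $\lambda_2(G_i)$, over all growing
sequences $G_i$ of $d$-regular graphs, form the interval $[2\sqrt{d-1},d]$.
\end{theo}

Our main purpose is to give a simpler proof of this theorem. The proof in
\cite{AW} first finds a near Ramanujan graph of high girth, by combining
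Friedman's theorem \cite{Fr} with estimates for short cycles in random regular
graphs. It then creates a sparse cut by a sequence of edge swaps, chosen so
that the girth stays high. A nonlocalization lemma for high girth graphs shows
that no swap moves $\lambda_2$ by much. Magee \cite{Ma} proved an analogue for
arithmetic hyperbolic surfaces in which the swaps are replaced by single sign
changes in a two-sheeted cover, and suggested that such covers may be useful
for graphs as well. His proof uses random covers that are tangle-free, a
relaxation of high girth. The version for closed surfaces, due to Hide and
Petri \cite{HP}, also requires control of the local geometry of random covers.

We keep the small steps of Alon and Wei and the sign changes of Magee. The
additional observation is that the local structure need not be controlled at
all. The bound on the second eigenvalue of the base graph already forces the
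relevant eigenvectors of {\em all} its signings to be nonlocalized. Hence the
signs can be changed in any order, and the proof consists of one short lemma.
Besides the Alon--Boppana bound, the only result used is the signing theorem
of Marcus, Spielman and Srivastava \cite{MSS}. It replaces Friedman's theorem
as the source of the left endpoint $\rho$. Some input of this kind is
unavoidable, as Theorem \ref{t11} includes the existence of graphs of every
degree with $\lambda_2\le\rho+o(1)$.

The lemma also improves the error term in the quantitative form of Theorem
\ref{t11} (see Theorem \ref{t23}), and it gives the second result of
\cite{AW}.

\begin{theo}[\cite{AW}]\label{t12}
For every $d\ge3$, the limit points of the smallest eigenvalue, over all
growing sequences of $d$-regular graphs with odd girth tending to infinity,
form the interval $[-d,-2\sqrt{d-1}]$.
\end{theo}

Alon and Wei conjectured the following extension of Theorem \ref{t11}, and
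realized the vectors in it that satisfy $\mu_k\ge\rho+1/\sqrt{d-1}$. Dong and
McKenzie proved the conjecture by adapting the local law of Huang and Yau
\cite{HY} to percolated random regular graphs with trees attached.

\begin{theo}[\cite{DM}]\label{t13}
For every $d\ge3$ and $k\ge2$, the limit points of
$(\lambda_1(G_i),\ldots,\lambda_k(G_i))$, over all growing sequences $G_i$ of
$d$-regular graphs, are the vectors $(\mu_1,\ldots,\mu_k)$ with
$$d=\mu_1\ge\mu_2\ge\cdots\ge\mu_k\ge2\sqrt{d-1}.$$
\end{theo}

We deduce this by linear algebra from the known bound for the new eigenvalues
of random lifts, a tool already used in \cite{AW}.

The proof of Theorem \ref{t11} is contained in Subsection 2.1. The remainder
of Section 2 treats Theorem \ref{t12} and the quantitative form. Section 3,
which is independent of Section 2, is devoted to Theorem \ref{t13}, and
Section 4 collects a few remarks.

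\section{Proofs of the basic results}

\subsection{The second eigenvalue}

Let $G=(V,E)$ be a $d$-regular graph with adjacency matrix $A$. A {\em
signing} of $G$ is a symmetric matrix $B$ obtained from $A$ by changing some
entries from $1$ to $-1$. Its eigenvalues lie in $[-d,d]$. The {\em $2$-lift}
$G_B$ is the simple $d$-regular graph on $V\times\{1,-1\}$ in which $(u,a)$ is
adjacent to $(v,aB_{uv})$ for each edge $uv$ of $G$. Its adjacency matrix acts
as $A$ on the functions $(u,a)\mapsto x(u)$ and as $B$ on the functions
$(u,a)\mapsto ax(u)$. Thus, as noted by Bilu and Linial \cite{BL}, its
spectrum is the union, with multiplicities, of those of $A$ and $B$.

\begin{theo}[Marcus, Spielman and Srivastava \cite{MSS}]\label{t21}
Every $d$-regular graph has a signing $B$ with $\lambda_1(B)\le\rho$.
\end{theo}

\begin{lemma}\label{l22}
Let $G$ be a $d$-regular graph on $n$ vertices, put
$r=\max(\rho,\lambda_2(G))$, and let $r<\lambda\le d$. Then $G$ has a signing
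$B$ such that for every positive integer $\ell$,
$$
\lambda\le\lambda_1(B)\le\lambda+
4\left(\frac{r+d}{\lambda+d}\right)^{\ell}+4\cdot\frac{2^{\ell}}{n}.
$$
\end{lemma}

\begin{proof}
Pass from $A$, whose top eigenvalue is $d$, to the signing of Theorem
\ref{t21} by changing the sign of one edge at a time. At some step a signing
$B$ with $\lambda_1(B)\ge\lambda$ is followed by a signing $B'$ with
$\lambda_1(B')<\lambda$. Let $x$ be a unit eigenvector of $B$ for
$\lambda_1(B)$. The matrix $B-B'$ has just two nonzero entries, each equal to
$\pm2$, so
$$
\lambda_1(B)=x^TBx\le x^TB'x+4\|x\|_\infty^2\le\lambda+4\|x\|_\infty^2.
$$
On the other hand, every vertex $v$ satisfies
$$
(\lambda+d)^\ell\,x(v)^2\ \le\ \big((B+dI)^\ell\big)_{vv}\ \le\
\big((A+dI)^\ell\big)_{vv}\ \le\ (r+d)^\ell+\frac{(2d)^\ell}{n}.
$$
The first inequality follows from the spectral decomposition of the positive
semidefinite matrix $B+dI$. The second holds because the entries of $A+dI$ are
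the absolute values of those of $B+dI$. The third holds because $A+dI$ has the
eigenvalue $2d$ on the constant vector, and its other eigenvalues lie in
$[0,r+d]$. Dividing by $(\lambda+d)^\ell$ gives the required bound on
$\|x\|_\infty^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t11}]
All limit points lie in $[\rho,d]$ by the Alon--Boppana bound. Starting from
$K_{d+1}$ and repeatedly taking the $2$-lift given by Theorem \ref{t21}, we
get $d$-regular graphs $G$ with $\lambda_2(G)\le\rho$ and arbitrarily large
order $n$. In particular $\rho$ is a limit point. Given $\lambda\in(\rho,d]$,
apply Lemma \ref{l22} to these graphs with
$\ell=\lfloor\frac12\log_2n\rfloor$. Then $\lambda_2(G_B)=\lambda_1(B)$ tends
to $\lambda$ as $n\to\infty$.
\end{proof}

\subsection{The smallest eigenvalue}

Here girth is part of the statement, so we use different base graphs.

\begin{proof}[Proof of Theorem \ref{t12}]
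Li \cite{Li} showed that the smallest eigenvalue is at most $-\rho+o(1)$ as
the odd girth tends to infinity. Hence all limit points lie in $[-d,-\rho]$.
For fixed $g$, a large random $d$-regular graph has girth at least $g$ with
probability bounded away from $0$ \cite{Bol}. With probability tending to $1$,
all its eigenvalues but the first have absolute value at most $\rho+1/g$
(\cite{Fr}, \cite{Bo}). Let $G_g$ be a graph with both properties. These
graphs give the limit point $-\rho$.

For $\lambda\in(\rho,d]$ and large $g$, Lemma \ref{l22} provides signings
$B_g$ of $G_g$ with $\lambda_1(B_g)\to\lambda$. The $2$-lift of $G_g$ defined
by $-B_g$ has girth at least $g$, and its smallest eigenvalue tends to
$-\lambda$.
\end{proof}

\subsection{A prescribed number of vertices}

The following statement is proved in \cite{AW} with error
$O(1/\log\log n)$. From now on, implied constants depend only on $d$. We also
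use the fact that the adjacency operator of the infinite $d$-regular tree has
norm $\rho$ \cite{Ke}.

\begin{theo}\label{t23}
For every even $n>d$ and every $\lambda\in[\rho,d]$, some $d$-regular graph on
$n$ vertices has second eigenvalue $\lambda+O(\log\log n/\log n)$.
\end{theo}

\begin{proof}
We may assume that $n$ is large and that
$\lambda\ge\rho+C\log\log n/\log n$, where $C=C(d)$ is large. Let $m$ be the
even integer with $2m\in\{n,n+2\}$, and put
$\ell=\lfloor\frac15\log_dm\rfloor$. With probability tending to $1$, a random
$d$-regular graph on $m$ vertices has $\lambda_2\le\rho+m^{-c}$ for some
$c=c(d)>0$ \cite{HY}. By the configuration model \cite{Bol}, the ball of
radius $\ell+2$ around a given vertex induces a tree with probability
$1-O(d^{2\ell}/m)$. Applying Lemma \ref{l22} to a graph with both properties,
we get a $2$-lift $H$ with $0\le\lambda_2(H)-\lambda=O(1/\log n)$. If $2m=n$
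we are done.

Otherwise two vertices must be removed. Let $u$ be a vertex of $H$ above the
given vertex, so that its ball of radius $\ell+2$ is a tree, and let $v$ be a
neighbor of $u$. Form $H'$ by deleting $u$ and $v$ and matching the other
$d-1$ neighbors of $u$ with the other $d-1$ neighbors of $v$. In both $H$ and
$H'$, the ball of radius $\ell$ around any vertex $w$ involved in this
operation is a tree, so there are at most $\rho^{2\ell}$ closed walks of
length $2\ell$ at $w$.

Suppose that one of the two graphs has second eigenvalue $\mu\ge\lambda$, and
let $x$ be a corresponding unit eigenvector with sum $0$. Then
$x(w)^2\le(\rho/\lambda)^{2\ell}\le1/\log n$ for all $w$ as above. Transfer
$x$ to the other graph by dropping the coordinates $u,v$, or by setting them
to $0$. The new vector has norm at most $1$, its sum has absolute value at
most $2$, and the adjacency form of the other graph takes on it the value
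$\mu+O(1/\log n)$. The second eigenvalue of that graph is therefore at least
$\mu-O(1/\log n)-4d/n$. Applying this from $H$ to $H'$, and also from $H'$ to
$H$ if $\lambda_2(H')\ge\lambda$, gives $\lambda_2(H')=\lambda+O(1/\log n)$.
\end{proof}

\section{The top eigenvalues of regular graphs}

The proof of Theorem \ref{t13} alternates two operations. Adding a disjoint
copy of $K_{d+1}$ creates one more eigenvalue $d$. Rewiring a small fraction
of the edges of a large lift moves all nontrivial eigenvalues above $\rho$
downwards, at a common speed in the coordinate $s$ given by
$\lambda=\rho\cosh s$. The rewiring is a simultaneous version of the swaps of
\cite{AW}, and it plays the role that percolation plays in \cite{DM}. The
parametrization and the use of Schur complements with the resolvent of the
tree are standard, and appear in \cite{DM} too.

For a $d$-regular graph $G$ and $s>0$, put
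$$\nu_G(s)=|\{i\ge2:\lambda_i(G)>\rho\cosh s\}|.$$
Let $q=d-1$ and $s_1=\frac12\ln q$, so that $\rho\cosh s_1=d$.

\begin{lemma}\label{l31}
For every $\eps\in(0,1)$ there is a $\delta\in(0,\eps)$ with the following
property. For every $d$-regular graph $G$, connected or not, there are
arbitrarily large $d$-regular graphs $G'$ such that for all $s\ge\eps$,
$$
\nu_G\big(s+(1+\eps)\delta\big)\le\nu_{G'}(s)\le
\nu_G\big(s+(1-\eps)\delta\big).
$$
\end{lemma}

\subsection{Proof of Theorem \ref{t13}}

For fixed $k$, every growing sequence of $d$-regular graphs satisfies
$\liminf\lambda_k(G_i)\ge\rho$, see \cite{Ni1}. Thus every limit point has the
stated form.

Conversely, write $\mu_j=\rho\cosh s_j$ with
$s_1\ge s_2\ge\cdots\ge s_k\ge0$. Given $\eps$, take $\delta$ from Lemma
\ref{l31} and put $t_j=\lfloor(s_1-s_j)/\delta\rfloor+1$ for $2\le j\le k$.
Starting from $K_{d+1}$, apply the lemma $t_k$ times in succession. For each
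$2\le j\le k$, add a disjoint copy of $K_{d+1}$ when exactly $t_j$
applications remain. Call the final graph $G_\eps$. We may take it to have at
least $1/\eps$ vertices.

Initially $\nu=0$. Each added copy increases $\nu(s)$ by $1$ if $s<s_1$, and
leaves it unchanged otherwise. By induction, for all $s\ge\eps$,
$$
|\{j\ge2:s+(1+\eps)\delta t_j<s_1\}|\ \le\ \nu_{G_\eps}(s)\ \le\
|\{j\ge2:s+(1-\eps)\delta t_j<s_1\}|.
$$
As $\eps\to0$ we have $(1\pm\eps)\delta t_j\to s_1-s_j$. So for each fixed
$s>0$ different from all the $s_j$, we have
$\nu_{G_\eps}(s)=|\{j\ge2:s_j>s\}|$ once $\eps$ is small. This gives
$\limsup\lambda_j(G_\eps)\le\mu_j$ for all $j\le k$, and
$\liminf\lambda_j(G_\eps)\ge\mu_j$ whenever $\mu_j>\rho$. When $\mu_j=\rho$,
the last inequality follows from the bound of \cite{Ni1} quoted above.
\hfill$\Box$

\subsection{Proof of Lemma \ref{l31}}

An {\em $N$-lift} of $G$ is obtained by replacing each vertex by a fiber of
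$N$ vertices, and each edge by a perfect matching between the two
corresponding fibers. Its adjacency matrix preserves the space $U$ of
functions that are constant on fibers, and has the spectrum of $G$ there. The
eigenvalues on $W=U^\perp$ are called {\em new}. In a {\em random} lift the
matchings are uniform and independent. We use the following result, which for
disconnected $G$ is applied to each component.

\begin{theo}[\cite{FK}, \cite{Bo}, \cite{BC}]\label{t32}
Let $G$ be a $d$-regular graph and let $\rho'>\rho$. With probability tending
to $1$ as $N\to\infty$, all new eigenvalues of a random $N$-lift of $G$ lie in
$[-\rho',\rho']$.
\end{theo}

Choose $\eta>0$ sufficiently small, then an integer $L$ sufficiently large,
and then a rational $\delta>0$ sufficiently small. All three depend only on
$d$ and $\eps$, and not on $G$. In matrix expressions, a scalar stands for
that multiple of the identity.

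\medskip\noindent{\bf The construction.}
Let $G$ have $m$ edges, put $\rho'=\rho\cosh(\eps/2)$, and let $N$ be large
with $\delta N$ an integer multiple of $4m$. Call an edge of a lift {\em good}
if the vertices within distance $L$ of it induce a tree. The expected number
of cycles of any fixed length $j$ in a random $N$-lift stays bounded as $N$
grows, since each closed walk of length $j$ in $G$ contributes at most
$N^j/(N-j)^j$. Hence there is an $N$-lift $H$ whose new eigenvalues lie in
$[-\rho',\rho']$ and in which all but at most $N/2$ edges are good. Let $A$ be
its adjacency matrix.

Select greedily a set $F$ of good edges of $H$, at mutual distances greater
than $L$, with exactly $\delta N$ of them above each edge of $G$. To see that
this is possible, let $D=D(d,L)$ bound the number of edges within distance $L$
of an edge in any $d$-regular graph. An edge above $e$ can be blocked only by
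selected edges that lie above edges within distance $L$ of $e$. There are at
most $D\delta N$ of these, and together they block at most $D^2\delta N<N/2$
edges.

Let $S$ be the set of endpoints of the edges of $F$. The {\em type} of
$v\in S$ is the projection to $G$ of the edge of $F$ at $v$, oriented away
from $v$. Each of the $2m$ types occurs $\delta N$ times. Split the vertices
of each type $\alpha$ into $2m$ sets $S_{\alpha\beta}$ of the same even size,
indexed by the types $\beta$. Let $F'$ be a perfect matching of $S$ that
matches $S_{\alpha\beta}$ with $S_{\beta\alpha}$ for all $\alpha,\beta$.
Define $G'$ by replacing $F$ with $F'$ in $H$. This graph is $d$-regular, and
it is simple because $S$ spans no edges of $H$ outside $F$.

Let $\sigma$ and $\sigma'$ be the $S\times S$ adjacency matrices of $F$ and
$F'$, so that $\sigma^2=\sigma'^2=1$. Write $x_S$ for the restriction of a
vector $x$ to $S$. Since $F$ contains a $\delta$-fraction of the edges above
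every edge of $G$, each fiber has $d\delta N$ vertices in $S$, and
\begin{equation}\label{e1}
\|f_S\|^2=d\delta\|f\|^2,\qquad f_S^T\sigma f_S=\delta f^TAf
\qquad\text{for all } f\in U.
\end{equation}

\noindent{\bf The analysis.}
For $s\ge s_1$ all three quantities in the lemma vanish. Fix
$\eps\le s<s_1$, and put $z=\rho\cosh s$ and $\theta=\sqrt q\,e^s$. Then
$$
z=\theta+q/\theta,\qquad\rho\sinh s=\theta-q/\theta,\qquad\sqrt2<\theta<q.
$$
Since $z>\rho'$, the matrix $z-A$ is positive definite on $W$.

\begin{claim}\label{c33}
There is a symmetric matrix $Z$ with $\|Z\|=O(\eta)$ such that for all
$y\in\mathbb R^S$,
$$\min\{w^T(z-A)w:\ w\in W,\ w_S=y\}=y^T(\theta-\sigma+Z)y.$$
\end{claim}

\begin{proof}
Let $R$ be the operator that inverts $z-A$ on $W$ and vanishes on $U$, and let
$\Gamma$ be its $S\times S$ submatrix. Suppose that $\Gamma$ is invertible.
Extend $\Gamma^{-1}y$ by zeros and put $w=R\,\Gamma^{-1}y$. Then $w_S=y$, and
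$(z-A)w$ is orthogonal to every vector of $W$ that vanishes on $S$. So $w$
attains the minimum, which equals $y^T\Gamma^{-1}y$. The spectrum of
$\theta-\sigma$ lies in $[\sqrt2-1,d]$, and it therefore suffices to prove
that $\|\Gamma-(\theta-\sigma)^{-1}\|\le3\eta$.

Let $p(t)=\sum_{j=0}^Lt^j/z^{j+1}$. Since $z\ge\rho\cosh\eps>\rho'$, we can
choose $L$, independently of $s$, so that $|p(t)-1/(z-t)|\le\eta$ for
$|t|\le\rho'$. If $P$ is the orthogonal projection onto $U$, then $R$ is
within $\eta$ in norm of $p(A)-Pp(A)P$. By (\ref{e1}), the $S\times S$
submatrix of $Pp(A)P$ has norm at most
$d\delta\|p(A)\|\le d^{L+1}\delta\le\eta$.

By the choice of $F$, the $S\times S$ submatrix of $p(A)$ is block diagonal,
with a $2\times2$ block for each edge of $F$. Each block equals the block of
$p(A_T)$ at an edge, where $A_T$ is the adjacency operator of the infinite
$d$-regular tree. As $\|A_T\|=\rho$, it is within $\eta$ of the corresponding
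block of $(z-A_T)^{-1}$. The column of $(z-A_T)^{-1}$ at a vertex $u$ is
$v\mapsto\theta^{1-\mathrm{dist}(u,v)}/(\theta^2-1)$, because this function is
square summable and $z-A_T$ maps it to the indicator of $u$. These blocks thus
form the matrix $(\theta+\sigma)/(\theta^2-1)=(\theta-\sigma)^{-1}$. Adding
the three errors proves the claim.
\end{proof}

Let $U_0$ consist of the vectors of $U$ with sum $0$, and let $A'$ be the
adjacency matrix of $G'$. Then $\nu_{G'}(s)$ is the number of positive
eigenvalues of the form $Q(x)=x^T(A'-z)x$ on $U_0\oplus W$. Put
$\Delta=\sigma'-\sigma$. For $f\in U_0$ and $w\in W$, with $g=f_S$ and
$y=w_S$,
$$Q(f+w)=f^T(A-z)f-w^T(z-A)w+(g+y)^T\Delta(g+y).$$
By Claim \ref{c33}, the maximum of this over all $w$ with a given $y$ is
$$f^T(A-z)f+g^T\Delta g+2y^T\Delta g-y^T(\theta-\sigma'+Z)y.$$
The eigenvalues of $\theta-\sigma'+Z$ are at least $\sqrt2-1-O(\eta)>0$.
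Taking $f=0$ shows that $Q(w)<0$ when $y\ne0$, while $Q(w)=-w^T(z-A)w$ when
$y=0$. Thus $Q$ is negative definite on $W$. By the law of inertia,
$\nu_{G'}(s)$ is the number of positive eigenvalues of the Schur complement
$Q^*(f)=\max_{w\in W}Q(f+w)$ on $U_0$. Maximizing over $y$ and using
(\ref{e1}) gives
\begin{equation}\label{e2}
Q^*(f)=f^T(A-z)f+g^T\big(\Delta+\Delta(\theta-\sigma')^{-1}\Delta\big)g
+O(\eta\delta)\|f\|^2.
\end{equation}

To evaluate the middle term, put $h=(\theta-\sigma)g$. Since
$\Delta=(\theta-\sigma)-(\theta-\sigma')$, this term equals
$h^T(\theta-\sigma')^{-1}h-h^Tg$. The vector $g$ has sum $0$ and its entries
depend only on the type, so the same holds for $h$. As $F'$ joins all ordered
pairs of types equally often, $h^T\sigma'h=0$. Using
$(\theta-\sigma')^{-1}=(\theta+\sigma')/(\theta^2-1)$ and (\ref{e1}), the
middle term is therefore
$$
\frac{\theta\|h\|^2}{\theta^2-1}-h^Tg
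=\frac{2\theta\|g\|^2-(\theta^2+1)g^T\sigma g}{\theta^2-1}
=\delta\,\frac{2\theta d\|f\|^2-(\theta^2+1)f^TAf}{\theta^2-1}.
$$
Put $\kappa=(\theta^2+1)/(\theta^2-1)<3$. By the identity
$(\theta^2+1)z-2\theta d=(\theta^2-1)(\theta-q/\theta)$, the last expression
equals $-\kappa\delta f^T(A-z)f-\delta\rho\sinh(s)\|f\|^2$. Substituting in
(\ref{e2}), and noting that
$z+\delta\rho\sinh s=\rho\cosh(s+\delta)+O(\delta^2)$, we obtain
$$
\frac{Q^*(f)}{1-\kappa\delta}
=f^T\big(A-\rho\cosh(s+\delta)\big)f+O(\eta\delta+\delta^2)\|f\|^2.
$$
For $\eta$ and $\delta$ small enough, the error is at most
$\eps^2\delta\|f\|^2$ in absolute value. The derivative of $\rho\cosh t$
exceeds $\eps$ for $t\ge\eps$, and hence
$$
f^T\big(A-\rho\cosh(s+(1+\eps)\delta)\big)f\ \le\
\frac{Q^*(f)}{1-\kappa\delta}\ \le\
f^T\big(A-\rho\cosh(s+(1-\eps)\delta)\big)f.
$$
The eigenvalues of $A$ on $U_0$ are the numbers $\lambda_i(G)$ with $i\ge2$.
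Counting the positive eigenvalues of the three forms proves the lemma.
\hfill$\Box$

\section{Remarks}

\begin{itemize}
\item
The proof of Theorem \ref{t11} may start from any $d$-regular graph $G_0$ in
place of $K_{d+1}$. It shows that the limit points of $\lambda_2$ over growing
sequences of lifts of $G_0$ form the interval
$[\max(\rho,\lambda_2(G_0)),d]$. For example, $G_0=K_{d,d}$ gives Theorem
\ref{t11} for bipartite graphs.

\item
For fixed $\lambda>\rho$, the error in the proof of Theorem \ref{t11} is at
most a constant times $n^{-c}$, where $c=c(d,\lambda)>0$. For $\lambda<d$ the
graphs obtained are connected once they are large. By a diagonal argument,
every point of $[\rho,d]$ is thus a limit of pairwise distinct second
eigenvalues of connected $d$-regular graphs.

\item
For small $\eps$ the graphs $G_\eps$ of Section 3 are connected, since
$\nu_{G_\eps}(s_1-(1-\eps)\delta)=0$. Their eigenvalue $\lambda_{k+1}$ tends
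to $\rho$. Being $d$-regular, they also give the results of \cite{AW} on the
top $k$ eigenvalues of graphs of maximum degree $d\ge3$. The construction of
localized eigenvectors in that paper is not addressed here.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Al} N. Alon, Eigenvalues and expanders, Combinatorica 6 (1986),
83--96.

\bibitem{AW} N. Alon and F. Wei, The limit points of the top and bottom
eigenvalues of regular graphs, arXiv:2304.01281.

\bibitem{BL} Y. Bilu and N. Linial, Lifts, discrepancy and nearly optimal
spectral gap, Combinatorica 26 (2006), 495--519.

\bibitem{Bol} B. Bollob\'as, A probabilistic proof of an asymptotic formula
for the number of labelled regular graphs, European J. Combin. 1 (1980),
311--316.

\bibitem{Bo} C. Bordenave, A new proof of Friedman's second eigenvalue theorem
and its extension to random lifts, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020),
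1393--1439.

\bibitem{BC} C. Bordenave and B. Collins, Eigenvalues of random lifts and
polynomials of random permutation matrices, Ann. of Math. 190 (2019),
811--875.

\bibitem{DM} D. Dong and T. McKenzie, Limit vectors of the top $k$ eigenvalues
of $d$-regular graphs, Adv. Math. 499 (2026), 111047. See also Arbitrary
spectral edge of regular graphs, arXiv:2412.09570.

\bibitem{Fr} J. Friedman, A proof of Alon's second eigenvalue conjecture and
related problems, Mem. Amer. Math. Soc. 195 (2008), no. 910.

\bibitem{FK} J. Friedman and D.-E. Kohler, The relativized second eigenvalue
conjecture of Alon, arXiv:1403.3462.

\bibitem{HP} W. Hide and B. Petri, Limit points of uniform arithmetic bass
notes, arXiv:2412.15111.

\bibitem{HY} J. Huang and H.-T. Yau, Spectrum of random $d$-regular graphs up
to the edge, Comm. Pure Appl. Math. 77 (2024), 1635--1723.

\bibitem{Ke} H. Kesten, Symmetric random walks on groups, Trans. Amer. Math.
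Soc. 92 (1959), 336--354.

\bibitem{Li} W.-C. W. Li, On negative eigenvalues of regular graphs, C. R.
Acad. Sci. Paris S\'er. I Math. 333 (2001), 907--912.

\bibitem{Ma} M. Magee, The limit points of the bass notes of arithmetic
hyperbolic surfaces, arXiv:2403.00928.

\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava, Interlacing
families I: Bipartite Ramanujan graphs of all degrees, Ann. of Math. 182
(2015), 307--325.

\bibitem{Ni} A. Nilli, On the second eigenvalue of a graph, Discrete Math. 91
(1991), 207--210.

\bibitem{Ni1} A. Nilli, Tight estimates for eigenvalues of regular graphs,
Electron. J. Combin. 11 (2004), N9.

\end{thebibliography}
\end{document}
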